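\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=2.25cm,vmargin=2.75cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\y}{\mathbf y}
\newcommand{\dd}{\mathbf d}
\newcommand{\eone}{\mathbf e_1}
\newcommand{\kk}{\mathsf k}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Every Clamped Panel Flutters---Instability, Attractor Dimension,\\ and Limit Cycles for Piston-Theoretic Plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
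We prove that a clamped Berger or von Karman plate of arbitrary shape, loaded by linear piston theory, flutters at every sufficiently large flow speed $U$. For any fixed damping, prestress and static pressure, there is exactly one equilibrium, and it has at least $c_0|\Omega|U^{2/3}$ unstable oscillatory modes. Almost no solution comes to rest, and the global attractor has dimension at least $c_0|\Omega|U^{2/3}$. Without static pressure we find the sharp constants. The largest growth rate is asymptotic to $2^{-7/3}\sqrt3\,U^{2/3}$, and the least damping that stabilizes the flat state is asymptotic to $3\cdot2^{-11/6}U^{2/3}$. The shape of the plate enters only at the next order, through a second order Dirichlet eigenvalue. Periodic solutions bifurcate at this flutter boundary, and for the Berger plate they are stable limit cycles. The count of unstable modes also holds for the linearized plate coupled to a full potential flow.\\[.2cm]
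{\bf Key terms}: panel flutter, piston theory, global attractor, non-self-adjoint operator, Hopf bifurcation
\end{abstract}

\section{Introduction}
This work concerns a nonlinear plate without rotational inertia, clamped along its edge and exposed to a fast gas flow. The long-time dynamics of this model are known to take place on a smooth, finite dimensional global attractor \cite{springer,HLW}. The attractor is meant to contain the self-sustained oscillation called flutter. The existence theory, however, is compatible with an attractor that consists of one point. We show that at high speed this never happens, whatever the shape of the plate. We also determine how fast the instability grows and how much damping removes it.

\subsection{Motivation: Panel Flutter}
Piston theory replaces the aerodynamic pressure on a panel by a multiple of $-(u_t+Uu_x)$ \cite{bolotin,dowell,survey}. The first term damps the plate, while the second can supply energy. Computations show that the second prevails above a critical speed, and that solutions then approach oscillatory states \cite{dowell,HLW,HHWW}.

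No soft argument can prove this. The operator $-\Delta+U\partial_x$ with Dirichlet conditions is similar to a self-adjoint operator for every $U$, so a membrane with the same loading does not flutter. For a plate one must find eigenvalues of $\Delta^2+U\partial_x$ far from the real axis. This operator is highly non-normal, and on a clamped two dimensional domain the variables do not separate.

\subsection{Model}
Let $\Omega\subset\R^2_{x,y}$ be a bounded, connected open set with smooth boundary $\Gamma$. We study
\begin{equation}\label{plate}
\begin{cases}
u_{tt}+\Delta^2u+ku_t+f(u)+Uu_x=p&\text{in }\Omega,\\
u=\partial_\nu u=0&\text{on }\Gamma,
\end{cases}
\end{equation}
with $k>0$, $U>0$ and $p\in L^2(\Omega)$. The coefficient $k$ is the sum of the aerodynamic and imposed damping, and the density factor of piston theory has been absorbed into $U$. The restoring force is $f(u)=Lu+g(u)$, with one of the two choices
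\begin{align*}
&\text{Berger }(f=f_B):&& Lu=b\Delta u,&& g(u)=-\|\nabla u\|^2\Delta u,\\
&\text{von Karman }(f=f_V):&& Lu=-[u,F_0],&& g(u)=-[u,v(u)].
\end{align*}
Here $b\in\R$, $F_0\in H^4(\Omega)$ and $[u,w]=u_{xx}w_{yy}+u_{yy}w_{xx}-2u_{xy}w_{xy}$. The Airy function $v(u)\in H^2_0(\Omega)$ solves $\Delta^2v=-[u,u]$. In both cases $L:H_0^2\to L^2$ is bounded, and $L=-\operatorname{div}(\sigma\nabla\,\cdot)$ for a bounded, real symmetric matrix $\sigma$. Its first entry is $\sigma_{11}=-b$ or $\sigma_{11}=\partial_y^2F_0$, respectively.

\smallskip\noindent{\bf Notation:} The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$; spaces are complexified in spectral arguments. Functions in $H_0^2$ are extended by zero, and we often use $\|\nabla w\|^2\le\|w\|\,\|\Delta w\|$. The constants are simplest in terms of the parameter $a$ defined by
\begin{equation}\label{defa}
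U=32a^3,\qquad\text{so that}\qquad a^2=2^{-10/3}U^{2/3}.
\end{equation}

\subsection{Energies and Well-Posedness}
The state space is $Y=H_0^2(\Omega)\times L^2(\Omega)$, and the energy is
\[
\mathcal E=\tfrac12\|u_t\|^2+\tfrac12\|\Delta u\|^2+\tfrac12(Lu,u)+\tfrac14(g(u),u)-(p,u).
\]
We take the following facts from \cite{springer,HLW}. For $f_V$, the first is the sharp regularity of the Airy function.

\begin{proposition}\label{known}
For both nonlinearities the following hold.
\begin{enumerate}
\item[(a)] $g(u)=G(u,u,u)$ for a bounded trilinear map $G:(H_0^2)^3\to L^2$, and $g$ is weakly sequentially continuous from $H_0^2$ to $H^{-2}$.
\item[(b)] $(g(u),u)\ge0$, and $\|\nabla u\|^2\le\epsilon\big(\|\Delta u\|^2+(g(u),u)\big)+C_\epsilon$ for every $\epsilon>0$.
\item[(c)] Problem \eqref{plate} generates a dynamical system $(S_t,Y)$, and $\mathcal E'=-k\|u_t\|^2-U(u_x,u_t)$. This system has a compact global attractor $\mathcal A$ of finite fractal dimension, which is the union of all bounded full trajectories.
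\end{enumerate}
\end{proposition}

By (b) and (c) we have $|\mathcal E'|\le C(1+|\mathcal E|)$, so solutions also exist for negative times. By (a), each $S_t$ is then a smooth diffeomorphism of $Y$. The \emph{exponents} of an equilibrium $u_*$ are the eigenvalues of the generator $\bA$ of the linearized equation
\begin{equation}\label{lin}
w_{tt}+kw_t+Aw=0,\qquad A=\Delta^2+U\partial_x+f'(u_*),\qquad \mathscr D(A)=H^4\cap H_0^2 .
\end{equation}
They are counted with algebraic multiplicity.

\subsection{Results and Discussion}
\subsubsection{Main Results}
The first theorem requires nothing of the data except a large flow speed.

\begin{theorem}[Flutter at high speed]\label{th:flutter}
There is an absolute constant $c_0>0$ with the following property. Fix $\Omega$, $k>0$, $p$, and $f=f_B$ or $f_V$. Then there are $U_*$ and $c_1>0$ such that, for every $U\ge U_*$:
\begin{enumerate}
\item[(i)] Problem \eqref{plate} has exactly one equilibrium. At least $c_0|\Omega|U^{2/3}$ of its exponents satisfy $\re\lambda>3a^2$ and $|\im\lambda|>2a^2$.
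\item[(ii)] There is a set $\mathcal Z\subset Y$, meager and null for every nondegenerate Gaussian measure, and a number $\delta=\delta(U)>0$, such that every solution starting outside $\mathcal Z$ satisfies
\[
\limsup_{t\to\infty}\int_t^{t+1}\|u_t\|^2\,d\tau\ge\delta .
\]
In particular, such a solution does not converge and its dissipation integral is infinite.
\item[(iii)] The Hausdorff dimension of $\mathcal A$ is at least $c_0|\Omega|U^{2/3}$. Moreover, $\mathcal A$ contains a state with $\|u_t\|\ge c_1U^{1/3}$ if $f=f_V$, and with $\|u_t\|\ge c_1U^{2/3}$ if $f=f_B$.
\end{enumerate}
\end{theorem}

When $p=0$, the flat state $u_*=0$ is an equilibrium. Let $s(U,k)$ be the supremum of the real parts of its exponents. Let $\Lambda_1$ be the least eigenvalue of
\begin{equation}\label{defH}
H=-6\partial_x^2-2\partial_y^2+\sigma_{11}\quad\text{in $\Omega$, with Dirichlet conditions.}
\end{equation}

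\begin{theorem}[Growth rate and flutter boundary]\label{th:sharp}
Let $p=0$ and $f=f_B$ or $f_V$.
\begin{enumerate}
\item[(i)] For fixed $k$, we have $s(U,k)=(2\sqrt3+o(1))\,a^2$ as $U\to\infty$.
\item[(ii)] For all large $U$ there is $k_c(U)>0$ such that $s>0$ for $k<k_c$ and $s<0$ for $k>k_c$. At $k=k_c$ the only exponents with $\re\lambda\ge0$ are a simple pair $\pm i\omega_c$. As $U\to\infty$,
\[
k_c=6\sqrt2\,a^2-\frac{3\sqrt2}{4}\Lambda_1+o(1),\qquad \omega_c=2\sqrt6\,a^2+\frac{\Lambda_1}{2\sqrt6}+o(1).
\]
\item[(iii)] If $L=0$, then $k>6\sqrt2\,a^2$ implies $s<0$, for every $U$ and every $\Omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
Rescaling a panel $\ell\Omega$ to $\Omega$ replaces $(U,k)$ by $(\ell^3U,\ell^2k)$. Theorem \ref{th:sharp} therefore also describes large panels with fixed $U$ and $k$. Without prestress, their flutter speed is $2^{11/4}3^{-3/2}k^{3/2}\approx1.295\,k^{3/2}$ to leading order, independently of shape.
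\end{remark}

\begin{theorem}[Limit cycles]\label{th:lco}
Let $p=0$ and let $U$ be large. For both nonlinearities, nonconstant periodic solutions bifurcate from $0$ at $k=k_c(U)$, with periods tending to $2\pi/\omega_c$. For $f=f_B$ the bifurcation is supercritical: for every $k<k_c$ close to $k_c$, problem \eqref{plate} has an orbitally exponentially stable periodic solution, with amplitude of order $\sqrt{k_c-k}$.
\end{theorem}

Finally, the instability is not an artifact of piston theory. Consider the flow-plate system of \cite{delay,survey}, linearized at the flat state, with $u$ clamped and $k_0\ge0$:
\begin{equation}\label{flow}
\begin{cases}
u_{tt}+\Delta^2u+k_0u_t+Lu=(\partial_t+U\partial_x)\Phi|_{x_3=0}&\text{in }\Omega,\\
(\partial_t+U\partial_x)^2\Phi=\Delta\Phi&\text{in }\R^3_+,\\
\partial_{x_3}\Phi=(\partial_t+U\partial_x)u&\text{on }\{x_3=0\}.
\end{cases}
\end{equation}

\begin{theorem}[Potential flow]\label{th:flow}
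Fix $\Omega$, $L$ and $k_0$. For all large $U$, there are at least $c_0|\Omega|U^{2/3}$ numbers $\lambda$ with $\re\lambda>3a^2$ for which \eqref{flow} has a nonzero solution $e^{\lambda t}(\varphi,\Phi_0)$ with $\varphi\in H_0^2(\Omega)$ and $\Phi_0\in H^1(\R^3_+)$. They are counted with multiplicity, as in Section \ref{sec:count}.
\end{theorem}

\subsubsection{Past Results in Relation to This Work}
\begin{itemize}
\item Attractors for piston-theoretic plates are constructed in \cite{chueshov,springer}. Howell, Lasiecka and Webster \cite{HLW} obtain smoothness and finite dimension for any $k>0$. These results bound the dynamics from above; flutter appears in \cite{HLW,HHWW} through simulations of beams. The last part of \cite{HLW} suggests that the dissipation integral may be finite for the piston term. Theorem \ref{th:flutter}(ii) rules this out at fixed damping and high speed.
\item For hinged rectangles the variables separate, and linear flutter is classical: see Movchan \cite{movchan}, and Dugundji \cite{dugundji}, who also discusses large damping. Clamped plates of general shape have been treated numerically \cite{AK}.
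\item Holmes and Marsden \cite{HM} developed the center manifold analysis of a hinged beam, with bifurcation data drawn from Galerkin truncations. Kulikov \cite{kulikov} studied the Hopf bifurcation for small damping.
\item Bonheure, Gazzola, Lasiecka and Webster \cite{BGLW} show that the attractor of a hinged-free rectangle is nontrivial, by constructing several equilibria. This mechanism is absent here, since the equilibrium is unique.
\item Our leading constants are those of absolute instability of an infinite plate, in the sense of Briggs \cite{briggs}. The link between absolute instability and long \emph{intervals} is well understood \cite{kulikovskii,SS}. For lattice operators in higher dimensions, a related picture is proposed in \cite{WSW}.
\end{itemize}
We know of no earlier proof that a clamped plate of general shape flutters, and of no lower bound for the dimension of its attractor.

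\subsubsection{Principal Contributions and Methods}
\begin{enumerate}
\item We count unstable modes without locating them. The normalized logarithm of a perturbation determinant has an explicit limit far from the spectrum. This limit has a singularity in the right half-plane, which forces many zeros. The argument tolerates nonlocal terms and memory. The principle that singularities force eigenvalues is borrowed from resonance theory \cite{sjostrand}, and the trace limit is of Szeg\H o type.
\item We find the leading eigenvalue. After conjugation by a complex exponential, two sum-of-squares identities make the plate operator sectorial, and it converges to $H$. This is a non-self-adjoint analog of the extreme eigenvalue asymptotics of \cite{KMS}. It also gives the sign of the Hopf coefficient.
\item We pass to the nonlinear dynamics with standard tools: unstable manifolds \cite{BV}, invariant cones, and the comparison of growth rates used in \cite{GS,grenier}. The amplitude bounds rely on the fact that the unstable modes grow more than half as fast as the linear group.
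\end{enumerate}
The general theorems that we use are stated in the Appendix.

\section{The Equilibrium and Its Linearization}
In the next two lemmas $A=\Delta^2+U\partial_x+B$, where $B:H_0^2\to L^2$ is real and $\|Bw\|\le\beta\|\Delta w\|$.

\begin{lemma}\label{spec}
\begin{enumerate}
\item[(a)] The essential growth bound of $e^{t\bA}$ is at most $\beta-k/2$.
\item[(b)] A number $\lambda$ is an exponent if and only if $z=-\lambda^2-k\lambda$ is an eigenvalue of $A$. If $2\lambda+k\ne0$, the algebraic multiplicities agree.
\item[(c)] If $(\varphi,\lambda\varphi)$ is an eigenvector of $\bA$ and $\re\lambda>0$, then
\[
(\im\lambda)^2\ge(\re\lambda)^2-\beta^2/4,\qquad \|\Delta\varphi\|\le(|\lambda|+\beta)\|\varphi\|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In the variables $(w,w_t+\frac k2w)$, the operator $\bA+\frac k2$ is the sum of three terms. These are the skew-adjoint plate generator, a term of norm at most $\beta$, and a compact term that comes from $U\partial_x-k^2/4$.

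(b) The first claim is immediate. The operator $A$ has compact resolvent, and the root space $E$ of $z$ has an invariant complement. On $E\times E$, the characteristic polynomial of $\bA$ is $(\lambda^2+k\lambda+z)^{\dim E}$.

(c) Since $\re(\varphi_x,\varphi)=0$, testing with $\varphi$ gives
\[
\|\Delta\varphi\|^2-\beta\|\Delta\varphi\|\,\|\varphi\|\le\big((\im\lambda)^2-(\re\lambda)^2\big)\|\varphi\|^2 .
\]
Both inequalities follow.
\end{proof}

Let $\varpi=\frac12U^{2/3}=2^{7/3}a^2<5.1\,a^2$, and equip $Y$ with the equivalent norm
\[
|(w,w_t)|^2=\|w_t\|^2+\|\Delta w\|^2+2\varpi^2\|w\|^2 .
\]

\begin{lemma}\label{growth}
For $t\ge0$ we have $|e^{t\bA}\y|\le e^{(\varpi+\beta/2)t}|\y|$.
\end{lemma}
\begin{proof}
Along a solution,
$\frac12\frac d{dt}|\y|^2=-k\|w_t\|^2+(2\varpi^2w-Uw_x-Bw,w_t)$. Using $(w,w_x)=0$ and $U^2=8\varpi^3$, we find
\[
\|2\varpi^2w-Uw_x\|^2\le4\varpi^4\|w\|^2+8\varpi^3\|w\|\,\|\Delta w\|\le4\varpi^2\big(2\varpi^2\|w\|^2+\|\Delta w\|^2\big).
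\]
Hence $\frac12\frac d{dt}|\y|^2\le(\varpi+\beta/2)|\y|^2$.
\end{proof}

\begin{lemma}\label{equil}
For large $U$, problem \eqref{plate} has exactly one equilibrium $u_*$, and $\|\Delta u_*\|\to0$ as $U\to\infty$.
\end{lemma}
\begin{proof}
Testing the stationary equation with $u$ gives
\begin{equation}\label{stat}
\|\Delta u\|^2+(Lu,u)+(g(u),u)=(p,u).
\end{equation}
By Proposition \ref{known}(b), the left side minus the right side is at least $\frac12\|\Delta u\|^2-C$ for every $u\in H_0^2$. Galerkin approximation and Brouwer's theorem therefore give an equilibrium, and all equilibria are bounded in $H_0^2$ uniformly in $U$.

Let $u_n$ be equilibria with $U_n\to\infty$. The equation shows that $U_n\partial_xu_n$ is bounded in $H^{-2}$. Any weak limit is thus independent of $x$ and supported in $\overline\Omega$, so it vanishes. Hence $u_n\to0$ in $H^1$, and \eqref{stat} gives $\|\Delta u_n\|\to0$.

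Suppose that $u_n'\ne u_n$ are also equilibria, and put $w_n=(u_n-u_n')/\|\Delta(u_n-u'_n)\|$. By Proposition \ref{known}(a),
\[
\Delta^2w_n+Lw_n+U_n\partial_xw_n\to0\quad\text{in }L^2 .
\]
As before, $w_n\to0$ in $H^1$. Testing with $w_n$ gives $1\le C\|\nabla w_n\|^2+o(1)$, a contradiction.
\end{proof}

\section{Counting Unstable Modes}\label{sec:count}
For $\re\lambda>0$ we consider the operator
\[
P(\lambda)=\lambda^2+k\lambda+\Delta^2+32a^3\partial_x+B(\lambda):\ H^4\cap H_0^2\to L^2 .
\]
Here $B(\lambda):H_0^2\to L^2$ is holomorphic in $\lambda$, and
\begin{equation}\label{hypB}
0\le k\le\beta,\qquad\|B(\lambda)w\|\le\beta\|\Delta w\| .
\end{equation}
The \emph{characteristic values} of $P$ are the points where it has a nontrivial kernel. Their multiplicity is the order of the corresponding zero of the determinant $D$ defined below. When $B$ is constant, they are exactly the exponents in $\{\re\lambda>0\}$, with the same multiplicities; see Lemma \ref{spec}(b) and Theorem \ref{A:det}.

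\begin{theorem}\label{count}
There is an absolute constant $c_0>0$ such that, under \eqref{hypB} and for $a\ge a_0(\Omega,\beta)$, the operator $P$ has at least $c_0|\Omega|U^{2/3}$ characteristic values with $\re\lambda>3a^2$.
\end{theorem}

\subsection{The Determinant and Its Limit}
Put $h=1/a$, $\lambda=a^2\mu$ and $M=64^2$. Let $R=(M+h^4\Delta^2)^{-1}$ with clamped conditions. Then $h^4P(a^2\mu)R=I+K(\mu)$, where
\[
K(\mu)=\big(\mu^2-M+32h\partial_x+E(\mu)\big)R,\qquad E(\mu)=h^2k\mu+h^4B(a^2\mu).
\]
On $H^2(\R^2)$ we use the Hilbert norm $\tn w^2=M\|w\|^2+h^4\|\Delta w\|^2$. It satisfies
\begin{equation}\label{norms}
\|w\|\le M^{-1/2}\tn w,\qquad h\|\nabla w\|\le M^{-1/4}\tn w .
\end{equation}
For $w\in H_0^2$ we also have $\|E(\mu)w\|\le\beta h^2(1+|\mu|)\tn w$.

Let $R_0=(M+h^4\Delta^2)^{-1}$ on $\R^2$, and let $\Pi$ be multiplication by the indicator of $\Omega$. For $\phi\in L^2(\Omega)$, the function $R\phi$ is the $\tn\cdot$-orthogonal projection of $R_0\phi$ onto $H_0^2(\Omega)$. Summing over an orthonormal basis $(\phi_j)$ of $L^2(\Omega)$, we obtain
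\begin{equation}\label{pyth}
\sum_j\tn{R\phi_j}^2=\Tr R,\qquad \sum_j\tn{(R_0-R)\phi_j}^2=\Tr(\Pi R_0\Pi)-\Tr R .
\end{equation}
A direct computation gives
\[
\Tr(\Pi R_0\Pi)=\frac{|\Omega|}{(2\pi h)^2}\int_{\R^2}\frac{d\xi}{M+|\xi|^4}=\frac{|\Omega|}{8\sqrt M\,h^2}.
\]
By Weyl's law \cite{courant}, the number of clamped eigenvalues of $\Delta^2$ below $t$ is asymptotic to $|\Omega|\sqrt t/4\pi$. Hence $\Tr R\sim|\Omega|/(8\sqrt M h^2)$, and \emph{the second sum in \eqref{pyth} is $o(h^{-2})$}.

Write $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm. By \eqref{norms} and \eqref{pyth}, once $\beta h^2\le1$,
\begin{equation}\label{HS}
\|K(\mu)\|_{\rm HS}^2\le C_*(1+|\mu|)^4|\Omega|h^{-2},
\end{equation}
where $C_*$ is absolute. The regularized determinant $D(\mu)=\det_2(I+K(\mu))$ is therefore holomorphic for $\re\mu>0$. The function
\[
V_h=\frac{h^2}{|\Omega|}\log|D|
\]
is subharmonic, and $V_h\le C_*(1+|\mu|)^4$.

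Let $\mathbb D=\{|\mu-64|<2\}$ and
\[
\kappa(\xi)=\frac{\mu^2-M+32i\xi_1}{M+|\xi|^4}.
\]
Since $\tn{R\phi}\le M^{-1/2}\|\phi\|$, the bounds \eqref{norms} give $\|K(\mu)\|\le\frac14$ for $\mu\in\mathbb D$ and small $h$. Likewise $|\kappa|\le\frac14$.

\begin{lemma}\label{szego}
As $h\to0$, along any choice of $k$ and $B$ obeying \eqref{hypB}, the functions $V_h$ converge boundedly on $\mathbb D$ to $\re\Psi$, where
\[
\Psi(\mu)=\frac1{4\pi^2}\int_{\R^2}\big(\log(1+\kappa)-\kappa\big)\,d\xi .
\]
\end{lemma}
\begin{proof}
Regard $K=\Pi K\Pi$ as an operator on $L^2(\R^2)$. Let $K_0=(\mu^2-M+32h\partial_x)R_0$, the Fourier multiplier with symbol $\kappa(h\xi)$. By \eqref{norms} and \eqref{pyth}, we have $\|K-K_0\Pi\|_{\rm HS}=o(h^{-1})$. The identity
\[
K^n-K_0^n\Pi=(K-K_0\Pi)K^{n-1}+K_0\big(K^{n-1}-K_0^{n-1}\Pi\big)
\]
then gives $\|K^n-K_0^n\Pi\|_{\rm HS}=o(h^{-1})$ for every $n\ge1$. Both $K$ and $\Pi K_0$ have Hilbert--Schmidt norm $O(h^{-1})$. So for $n\ge2$,
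\[
\Tr K^n=\Tr(\Pi K_0K^{n-1})+o(h^{-2})=\Tr(\Pi K_0^n\Pi)+o(h^{-2})=\frac{|\Omega|}{(2\pi h)^2}\int\kappa^n\,d\xi+o(h^{-2}).
\]
Now $\log D=\sum_{n\ge2}(-1)^{n-1}n^{-1}\Tr K^n$ and $|\Tr K^n|\le4^{2-n}\|K\|_{\rm HS}^2$. The lemma follows from \eqref{HS} and dominated convergence.
\end{proof}

\subsection{A Singularity in the Right Half-Plane}
\begin{lemma}\label{sing}
The derivative $\Psi'$ has no holomorphic extension from $\mathbb D$ to $\{\re\mu>3\}$.
\end{lemma}
\begin{proof}
Differentiation gives $\Psi'(\mu)=\frac{\mu}{2\pi^2}\big(\mathcal G(\mu)-\text{const}\big)$, where
\[
\mathcal G(\mu)=\int_{\R^2}\frac{d\xi}{\mu^2+|\xi|^4+32i\xi_1}.
\]
For real $\mu\in\mathbb D$, integrate in the angle, put $t=|\xi|^2$, and expand the square root:
\[
\mathcal G(\mu)=\pi\int_0^\infty\frac{dt}{\sqrt{(\mu^2+t^2)^2+1024\,t}}=\frac\pi\mu\sum_{j\ge0}b_j\,(-\mu^{-3})^j,
\]
where
\[
b_j=\binom{2j}{j}4^{-j}\int_0^\infty\Big(\frac{1024\,t}{(1+t^2)^2}\Big)^{j}\frac{dt}{1+t^2}>0 .
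\]
The maximum of $t(1+t^2)^{-2}$ is $3\sqrt3/16$, so $b_j^{1/j}\to192\sqrt3=(4\sqrt3)^3$. By Pringsheim's theorem, a power series with positive coefficients is singular at the positive point of its circle of convergence. Thus $\sum b_jw^j$ is singular at $w=(4\sqrt3)^{-3}$.

The local biholomorphism $\mu\mapsto-\mu^{-3}$ sends
\[
\mu_+=4\sqrt3\,e^{i\pi/3}=2\sqrt3+6i
\]
to this point, and $\re\mu_+>3$. An extension of $\mathcal G$ to $\{\re\mu>3\}$ would agree with the series on the connected set $\{\re\mu>3,\ |\mu|>4\sqrt3\}$. It would then continue the series through its singular point, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $\mathcal V$ be the set of subharmonic functions $V$ on $\{\re\mu>0\}$ with $V\le C_*(1+|\mu|)^4$ and $V=\re\Psi$ on $\mathbb D$. This set does not depend on $\Omega$, $k$ or $B$, and it is compact in $L^1_{\rm loc}$ by Theorem \ref{A:sub}. For subharmonic $V$, let $\mathfrak m(V)\in[0,\infty]$ be the mass of the measure $\frac1{2\pi}\Delta V$ on the open set $\{\re\mu>3\}$. This functional is lower semicontinuous in $L^1_{\rm loc}$.

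If $V\in\mathcal V$ had $\mathfrak m(V)=0$, then $V$ would be harmonic on $\{\re\mu>3\}$. There $2\partial_\mu V$ would be a holomorphic extension of $\Psi'$, contrary to Lemma \ref{sing}. By compactness, $\mathfrak m\ge c$ on $\mathcal V$ for an absolute constant $c>0$.

By Lemma \ref{szego} and Theorem \ref{A:sub}, every sequence $V_h$ with $h\to0$ has a subsequence converging to an element of $\mathcal V$. Hence $\mathfrak m(V_h)\ge c/2$ for small $h$, uniformly under \eqref{hypB}. But $|\Omega|a^2\,\mathfrak m(V_h)$ is the number of zeros of $D$ in $\{\re\mu>3\}$. In view of \eqref{defa}, the theorem is proved.
\end{proof}

\subsection{The Potential Flow---Proof of Theorem \ref{th:flow}}
We use the reduction of the flow to a delay term \cite{springer,delay}, which is short for exponential solutions. Let $\re\lambda>0$ and $\varphi\in H_0^2$. Put $q=\lambda+iU\xi_1$ and $d=\sqrt{q^2+|\xi|^2}$ with $\re d>0$. Then $\re d\ge\re\lambda$, so the formula
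\[
\widehat{\Phi_0}(\xi,x_3)=-\frac qd\,e^{-dx_3}\,\widehat\varphi(\xi)
\]
defines a function in $H^1(\R^3_+)$. The pair $e^{\lambda t}(\varphi,\Phi_0)$ satisfies the last two equations in \eqref{flow}, and the pressure has symbol $-q^2/d$.

Let $\langle\cdot\rangle$ denote the average over unit vectors $\mathbf n\in\R^2$. From $1/d=\langle(q+i\xi\cdot\mathbf n)^{-1}\rangle$ we get
\[
\frac{q^2}{d}=q-\Big\langle\frac{(\xi\cdot\mathbf n)^2}{q+i\xi\cdot\mathbf n}\Big\rangle .
\]
The plate equation therefore reads $P(\lambda)\varphi=0$, with $k=k_0+1$, $B(\lambda)=L+Q(\lambda)$ and
\[
Q(\lambda)\varphi(\mathbf x)=\Big\langle\int_0^\infty e^{-\lambda\tau}\big((\mathbf n\cdot\nabla)^2\varphi\big)\big(\mathbf x-\tau(U\eone+\mathbf n)\big)\,d\tau\Big\rangle,\qquad \mathbf x\in\Omega .
\]
For $U>1$, only times $\tau\le\operatorname{diam}\Omega/(U-1)$ contribute. Thus $Q$ is holomorphic and $\|Q(\lambda)\varphi\|\le\frac{\operatorname{diam}\Omega}{U-1}\|\Delta\varphi\|$. Theorem \ref{count} applies. \qed

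\section{The Nonlinear Dynamics---Proof of Theorem \ref{th:flutter}}
Let $u_*$ be the equilibrium of Lemma \ref{equil}. The operators $B=f'(u_*)$ satisfy \eqref{hypB} with $\beta$ independent of $U$. Part (i) of the theorem follows from Theorem \ref{count} and Lemma \ref{spec}(c).

For the other parts, write $\y=(u-u_*,u_t)$. Then
\[
\y'=\bA\y+N(\y),\qquad N(w,w_t)=\big(0,\,-g(u_*+w)+g(u_*)+g'(u_*)w\big).
\]

\subsection{Almost No Solution Comes to Rest}
Let $F$ be the time-one map in these coordinates, and let $T=DF(0)=e^{\bA}$. Choose $\gamma_1\in(\beta,3a^2)$ so that no exponent has real part $\gamma_1$, and put $\theta=e^{\gamma_1}>1$. By Lemma \ref{spec}(a) and Theorem \ref{A:ess}, there is an invariant splitting $Y=Y_+\oplus Y_-$, where $Y_+\ne\{0\}$ by part (i). For some $\epsilon>0$ and suitable equivalent norms,
\[
\|T\dd\|\ge(\theta+\epsilon)\|\dd\|\ \text{ on }Y_+,\qquad \|T\dd\|\le(\theta-\epsilon)\|\dd\|\ \text{ on }Y_- .
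\]
We give $Y$ the maximum of the two norms. Fix a closed ball $\mathcal B$ about $0$ on which $F-T$ has Lipschitz constant at most $\epsilon$, and set
\[
\mathcal C=\{\dd:\|\dd_+\|\ge\|\dd_-\|\},\qquad Z_n=\{\y:F^j\y\in\mathcal B\text{ for all }j\ge n\},\qquad\mathcal Z=\bigcup_{n\ge0}Z_n .
\]
If two points of $\mathcal B$ differ by $\dd\in\mathcal C$, their images differ by some $\dd'\in\mathcal C$ with $\|\dd'_+\|\ge\theta\|\dd_+\|$. Since $\mathcal B$ is bounded, two distinct points of $Z_0$ cannot differ by an element of $\mathcal C$.

Each $Z_n=F^{-n}Z_0$ is closed. Let $\y_0\in Z_n$. Since $DF^n(\y_0)$ is invertible, the vectors $\dd$ with $DF^n(\y_0)\dd\in\operatorname{int}\mathcal C$ form a nonempty open set. For such a $\dd$, continuity of $DF^n$ gives a ball $O$ about $\y_0$ with
\[
F^n(\y+t\dd)-F^n(\y)\in\mathcal C\qquad\text{whenever }\y,\ \y+t\dd\in O .
\]
Hence every line parallel to $\dd$ meets $Z_n\cap O$ at most once. It follows that $Z_n$ has empty interior, so $\mathcal Z$ is meager.

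Given a nondegenerate Gaussian measure, choose $\dd$ in its Cameron--Martin space, which is dense. The translates $(Z_n\cap O)+t\dd$, $t\in\R$, are pairwise disjoint. By the Cameron--Martin theorem they are either all null or all of positive measure, so they are null. Countably many balls $O$ cover $Z_n$. Thus $\mathcal Z$ is null.

Finally, $I(\y)=\int_0^1\|u_t\|^2dt$ is a continuous function of the initial state, and it vanishes only at the equilibrium. So $I\ge\delta>0$ on the compact set $\mathcal A\setminus\operatorname{int}\mathcal B$. If $\y\notin\mathcal Z$, then infinitely many $F^n\y$ lie outside $\mathcal B$, and a subsequence converges to a point of this set. Hence $\limsup_n I(F^n\y)\ge\delta$, which proves (ii).

\subsection{Dimension and Size of the Attractor}
Put $\varrho=1$ for $f_V$ and $\varrho=a$ for $f_B$. On $\{|\y|\le r\}$, the map $N$ has Lipschitz constant at most
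\begin{equation}\label{lip}
\ell(r)=C\,\frac r\varrho\Big(1+\frac r\varrho\Big),
\end{equation}
with $C$ independent of $U$. For $f_V$ this is Proposition \ref{known}(a). For $f_B$ we use $G(u_1,u_2,u_3)=-(\nabla u_1,\nabla u_2)\Delta u_3$ and $\|\nabla w\|\le Ca^{-1}|\y|$. Each quadratic term of $N$ contains at least one factor $\nabla w$, and the cubic term contains two.

Let $\gamma=3a^2$. Let $X$ be the space of continuous functions $\y:(-\infty,0]\to Y$ with finite norm $\|\y\|_X=\sup_{t\le0}e^{-\gamma t}|\y(t)|$. Let $E_+$ be the real invariant subspace belonging to the exponents with $\re\lambda>\gamma$. By (i), $c_0|\Omega|U^{2/3}\le\dim E_+<\infty$. For $\dd\in E_+$, the norm $|\dd|_*=\|e^{t\bA}\dd\|_X$ is finite. Consider the equation
\begin{equation}\label{LP}
\y(t)=e^{t\bA}\dd+\int_{-\infty}^te^{(t-\tau)\bA}N(\y(\tau))\,d\tau,\qquad t\le0 .
\end{equation}
If $\|\y\|_X,\|\tilde\y\|_X\le r$, then \eqref{lip} gives
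\[
|N(\y(\tau))-N(\tilde\y(\tau))|\le\ell(r)\,e^{6a^2\tau}\|\y-\tilde\y\|_X .
\]
By Lemma \ref{growth}, $|e^{t\bA}|\le e^{5.5a^2t}$ for $t\ge0$ and large $a$. The integral term in \eqref{LP} thus has Lipschitz constant $q=2\ell(r)/a^2$ on the ball of radius $r$ in $X$.

If $q\le\frac12$ and $|\dd|_*\le r/2$, then \eqref{LP} has a unique solution $\y_\dd$ in this ball, and
\begin{equation}\label{LPest}
|\y_\dd(0)-\dd|\le qr,\qquad \big|\y_\dd(0)-\y_{\dd'}(0)-(\dd-\dd')\big|\le2q\,|\dd-\dd'|_* .
\end{equation}
Each $\y_\dd$ continues to a bounded full trajectory, so $\y_\dd(0)\in\mathcal A$.

For the dimension, take $r$ so small that $2q|\cdot|_*\le\frac12|\cdot|$ on $E_+$. Then $\dd\mapsto\y_\dd(0)$ is a bi-Lipschitz embedding of a ball of $E_+$ into $\mathcal A$. The Hausdorff dimension of $\mathcal A$ is therefore at least $\dim E_+$.

For the size, take $r=\epsilon a\varrho$. Then $q=2C\epsilon/a+2C\epsilon^2\le\frac1{16}$, for a fixed small $\epsilon$ and all large $a$. Let $\mathbf w=(\varphi,\lambda\varphi)$ be an eigenvector with $\re\lambda>\gamma$ and $|\mathbf w|=1$. By Lemma \ref{spec}(c),
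\[
1\le\big(|\lambda|^2+(|\lambda|+\beta)^2+2\varpi^2\big)\|\varphi\|^2\le8|\lambda|^2\|\varphi\|^2
\]
for large $a$. After multiplying $\mathbf w$ by a phase, we have $\|\re(\lambda\varphi)\|\ge\frac14$. The vector $\dd=\frac r2\re\mathbf w$ satisfies $|\dd|_*\le r/2$. By \eqref{LPest}, the velocity component of $\y_\dd(0)$ has norm at least $r/8-qr\ge\epsilon a\varrho/16$. This proves (iii). \qed

\section{The Flutter Boundary}
From now on $p=0$ and $A=\Delta^2+32a^3\partial_x+L$. Its spectrum is symmetric about the real axis. For $\zeta\in\mathbb C$ and $\psi,\chi\in H_0^2$, we have in the sense of forms
\begin{equation}\label{conj}
\begin{split}
(e^{-\zeta x}Ae^{\zeta x}\psi,\chi)={}&\Big(\big[(\Delta+2\zeta\partial_x+\zeta^2)^2+32a^3(\partial_x+\zeta)\big]\psi,\chi\Big)\\
&+\int_\Omega\sigma(\nabla\psi+\zeta\psi\eone)\cdot(\nabla\bar\chi-\zeta\bar\chi\eone).
\end{split}
\end{equation}
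The first term has constant coefficients, so it can be evaluated by Plancherel's theorem. Rescaled frequencies are written $(\xi,\eta)\in\R^2$, and $\rho=\xi^2+\eta^2$.

\subsection{Real Weights: An Enclosure for the Spectrum}
\begin{lemma}\label{halfplane}
For each $n\ge0$ there is $C_n$ such that, for large $a$, every eigenvalue $z$ of $A$ satisfies
\[
\re z-n|\im z|\ge-12(1+n^2)a^4-C_na^2 .
\]
If $L=0$, this holds for all $a$, with $C_n=0$.
\end{lemma}
\begin{proof}
Define $\theta>0$ by $\theta^3(1+n^2)=4$, and take $\zeta=\theta a$ in \eqref{conj}. At the frequency $a(\xi,\eta)$, the symbol of the first term is $a^4\mathfrak p$, where
\[
\mathfrak p=(\rho-\theta^2)^2-4\theta^2\xi^2+32\theta+i\xi\big(32-4\theta(\rho-\theta^2)\big).
\]
With $S=\rho-\theta^2+2\theta n\xi-8/\theta$, expansion gives the identity
\[
\re\mathfrak p-n\im\mathfrak p=S^2+\frac{16}\theta\eta^2+16\theta-\frac{64}{\theta^2}.
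\]
Since $\theta^4-4\theta+3\ge0$, the constant $16\theta-64\theta^{-2}$ is at least $-48\theta^{-3}=-12(1+n^2)$.

Let $\varphi$ be an eigenfunction, and take $\chi=\psi=e^{-\zeta x}\varphi$ with $\|\psi\|=1$. Write $\langle\cdot\rangle$ for the average with respect to the probability measure $|\widehat\psi|^2$. The second term in \eqref{conj} is at most $C_na^2\langle1+\rho\rangle$ in modulus, and $\rho\le C_n(1+S^2)$. Thus
\[
\re z-n\im z\ge a^4\langle S^2\rangle-12(1+n^2)a^4-C_na^2\langle1+S^2\rangle .
\]
For large $a$ the terms containing $S^2$ have a nonnegative sum. Applying the result to $z$ and $\bar z$ proves the lemma.
\end{proof}

\subsection{A Complex Weight: The Effective Operator}
We now choose $\zeta$ to be a critical point of $\zeta^4+32a^3\zeta$, and let $z_+$ be the critical value:
\[
\zeta=2ae^{i\pi/3}=(1+i\sqrt3)a,\qquad z_+=48a^4e^{i\pi/3},\qquad-\zeta^2=4a^2e^{-i\pi/3}.
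\]
For a membrane the corresponding critical value is real, which explains the difference between the two models. Define $H_a$ by
\begin{equation}\label{defHa}
e^{-\zeta x}Ae^{\zeta x}=z_++4a^2e^{-i\pi/3}H_a .
\end{equation}
The first order term in \eqref{conj} cancels, and we obtain
\begin{equation}\label{Ha}
H_a=-6\partial_x^2-2\partial_y^2-4\zeta^{-1}\partial_x\Delta-\zeta^{-2}\Delta^2+L_a,
\end{equation}
where
\[
|(L_a\psi,\chi)-(\sigma_{11}\psi,\chi)|\le Ca^{-1}\|\psi\|_{H^1}\|\chi\|_{H^1}.
\]

\begin{lemma}\label{sector}
For each $t\in(0,\pi/3)$ there are $c_t,C_t>0$ such that, for large $a$,
\[
\re\big(e^{-it}(H_a\psi,\psi)\big)\ge c_t\big(\|\nabla\psi\|^2+a^{-2}\|\Delta\psi\|^2\big)-C_t\|\psi\|^2 .
\]
If $L=0$, then $\re\big(e^{-i\pi/3}(H_a\psi,\psi)\big)\ge0$ for all $a$.
\end{lemma}
\begin{proof}
At the frequency $2a(\xi,\eta)$, the symbol of $H_a-L_a$ is $4a^2m$, where
\[
m=6\xi^2+2\eta^2+4e^{i\pi/6}\xi\rho+e^{i\pi/3}\rho^2 .
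\]
We have the two identities
\[
\re m=2\eta^2+\tfrac12(2\sqrt3\,\xi+\rho)^2,\qquad\re(e^{-i\pi/3}m)=\eta^2+(\sqrt3\,\xi+\rho)^2 .
\]
The second gives the last claim. For $0<t<\pi/3$, the number $e^{-it}$ is a combination of $1$ and $e^{-i\pi/3}$ with positive coefficients. The linear forms $2\sqrt3\,\xi+\rho$ and $\sqrt3\,\xi+\rho$ in $(\xi,\rho)$ are independent. Hence $\re(e^{-it}m)\ge c_t(\eta^2+\xi^2+\rho^2)=c_t(\rho+\rho^2)$. The term $L_a$ is absorbed for large $a$.
\end{proof}

Let $\psi_1$ be the positive normalized ground state of the operator $H$ in \eqref{defH}. The eigenvalue $\Lambda_1$ is simple because $\Omega$ is connected.

\begin{lemma}\label{conv}
Every bounded sequence of eigenvalues of $H_a$, with $a\to\infty$, accumulates only at eigenvalues of $H$. For large $a$, a fixed small disk about $\Lambda_1$ contains exactly one eigenvalue $\Lambda_1(a)$ of $H_a$. It is algebraically simple and tends to $\Lambda_1$. The corresponding eigenfunctions $\psi_a$ of $H_a$ and $\chi_a$ of $H_a^*$ can be chosen bounded in $H_0^1$ and convergent to $\psi_1$ in $L^2$, with $(\psi_a,\chi_a)=1$.
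\end{lemma}
\begin{proof}
Fix a large $M_1>0$. By Lemma \ref{sector} with $t=\pi/6$ and the Lax--Milgram theorem, $(H_a+M_1)^{-1}$ is bounded from $L^2$ to $H_0^1$, uniformly in $a$.

Let $\phi_a\rightharpoonup\phi$ in $L^2$. Along a subsequence, $(H_a+M_1)^{-1}\phi_a$ converges to some $\psi$, weakly in $H_0^1$ and strongly in $L^2$. Test the equation with a function in $C_c^\infty(\Omega)$, and move the third and fourth order derivatives in \eqref{Ha} onto it. Those terms vanish in the limit, so $(H+M_1)\psi=\phi$. Thus $(H_a+M_1)^{-1}\phi_a\to(H+M_1)^{-1}\phi$ in $L^2$ whenever $\phi_a\rightharpoonup\phi$.

Since $(H+M_1)^{-1}$ is compact, this implies convergence of the resolvents in operator norm. The Riesz projections then converge in norm as well, which gives the claims about eigenvalues. Apply the projection near $\Lambda_1$ and its adjoint to $\psi_1$, and normalize, to obtain $\psi_a$ and $\chi_a$. They are bounded in $H_0^1$ by Lemma \ref{sector}.
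\end{proof}

By \eqref{defHa}, the operator $A$ has the simple eigenvalue
\begin{equation}\label{z1}
z_1=z_++4a^2e^{-i\pi/3}\Lambda_1(a),\qquad\text{with eigenfunction}\quad\varphi=e^{\zeta x}\psi_a .
\end{equation}
To compare it with the other eigenvalues, define
\[
\Sigma=\big\{w\in\mathbb C:\ \re w\ge24,\ \ (\im w)^2\le48(\re w+12)\big\}.
\]

\begin{lemma}\label{limitset}
Let $z$ be an eigenvalue of $A$ for each $a$ in a sequence tending to infinity, and put $w=z/a^4$. Along a subsequence, either $w$ converges to a point of $\Sigma$, or $\re w\to\infty$ and $(\im w)^2/\re w\to0$. If $L=0$, then $w\in\Sigma$ for every $a$.
\end{lemma}
\begin{proof}
For a normalized eigenfunction $\varphi$, we have $\re z=\|\Delta\varphi\|^2+(L\varphi,\varphi)\ge\frac12\|\Delta\varphi\|^2-C$. Also $|\im z|\le32a^3\|\Delta\varphi\|^{1/2}$. Hence
\[
\re w\ge-o(1),\qquad|\im w|\le32\,(2\re w+o(1))^{1/4}.
\]
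So either the second alternative holds, or a subsequence converges to some $w_\infty$.

In the latter case, Lemma \ref{halfplane} with $n=|\im w_\infty|/24$ gives $(\im w_\infty)^2\le48(\re w_\infty+12)$. Lemma \ref{sector} and \eqref{defHa} give
\[
\re\big(e^{i(\pi/3-t)}(w_\infty-48e^{i\pi/3})\big)\ge0\qquad\text{for }0<t<\pi/3 .
\]
Letting $t\to\pi/3$ yields $\re w_\infty\ge24$. When $L=0$, the exact versions of the two lemmas apply directly to $w$.
\end{proof}

\subsection{Completion of the Proof of Theorem \ref{th:sharp}}
The larger real part of the two roots of $\lambda^2+k\lambda+z=0$ is
\begin{equation}\label{root}
-\frac k2+\Big|\im\sqrt{z-k^2/4}\,\Big| .
\end{equation}
On $\Sigma$ we have $(\im\sqrt w)^2=\frac12(|w|-\re w)\le12$, with equality at $48e^{i\pi/3}$. In the second alternative of Lemma \ref{limitset}, $\im\sqrt w\to0$. Part (i) follows, the lower bound being supplied by $z_1$.

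If $\re z>0$, the quantity \eqref{root} has the sign of $\kk(z)-k$, where
\[
\kk(z)=\frac{|\im z|}{\sqrt{\re z}} .
\]
On $\Sigma$ we have $(\im w)^2\le48\re w+576\le72\re w$, and both equalities hold only at $48e^{\pm i\pi/3}$. If $L=0$, it follows that $\kk(z)\le6\sqrt2\,a^2$ for every eigenvalue. Together with Lemma \ref{spec}(a) and Theorem \ref{A:ess}, this proves (iii).

For (ii), Lemma \ref{limitset} shows that all eigenvalues have $\re z>0$ when $a$ is large. If $z=z_++4a^2e^{-i\pi/3}\Lambda$ with $\Lambda=o(a^2)$, Taylor's formula gives
\begin{equation}\label{taylor}
\kk(z)=6\sqrt2\,a^2-\frac{3\sqrt2}4\Big(\re\Lambda+\frac{\im\Lambda}{3\sqrt3}\Big)+O\big(|\Lambda|^2/a^2\big).
\end{equation}
In particular, $\kk(z_1)=6\sqrt2\,a^2-\frac{3\sqrt2}4\Lambda_1+o(1)$.

We claim that, for large $a$, every eigenvalue other than $z_1$ and $\bar z_1$ has $\kk(z)<\kk(z_1)$. Otherwise, along a sequence $a\to\infty$, there are eigenvalues $z\ne z_1$ with $\im z\ge0$ and $\kk(z)\ge\kk(z_1)$. By Lemma \ref{limitset} and the equality case above, $z/a^4\to48e^{i\pi/3}$. Thus \eqref{taylor} applies, and $\Lambda$ is an eigenvalue of $H_a$.

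The bracket in \eqref{taylor} is a positive multiple of $\re(e^{-it_0}\Lambda)$, where $\tan t_0=1/(3\sqrt3)$ and $0<t_0<\pi/6$. Lemma \ref{sector}, used with $t=t_0/2$ and $t=\pi/6$, shows that this bracket is at least $c|\Lambda|-C$. Since $\kk(z)\ge\kk(z_1)$ and $\Lambda=o(a^2)$, the sequence $\Lambda$ is bounded. By Lemma \ref{conv}, its limit points are eigenvalues of $H$, and by \eqref{taylor} they are at most $\Lambda_1$. So $\Lambda\to\Lambda_1$. Lemma \ref{conv} now gives $z=z_1$ for large $a$, a contradiction.

Set $k_c=\kk(z_1)$ and $\omega_c=\sqrt{\re z_1}$. For $k<k_c$, the eigenvalue $z_1$ gives an unstable exponent. For $k>k_c$, all exponents have negative real part, and $s<0$ because the essential growth bound is negative. At $k=k_c$ we have $z_1=\omega_c^2+ik_c\omega_c$. The only exponents with $\re\lambda\ge0$ are then $-i\omega_c$, from $z_1$, and $i\omega_c$, from $\bar z_1$. They are simple by Lemma \ref{spec}(b). The expansion of $\omega_c$ follows from $\re z_1=24a^4+2a^2(\Lambda_1+o(1))$. \qed

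\section{Limit Cycles---Proof of Theorem \ref{th:lco}}
Fix a large $U$, and let $k=k_c$ and $\lambda=-i\omega_c$. By Theorem \ref{th:sharp}(ii), Lemma \ref{spec}(a) and Theorem \ref{A:ess}, the linear group decays exponentially on the spectral complement of the pair $\pm i\omega_c$. The eigenvalue $z_1$ does not depend on $k$, so
\[
\re\frac{d\lambda}{dk}=-\re\frac\lambda{2\lambda+k_c}=-\frac{2\omega_c^2}{k_c^2+4\omega_c^2}<0 .
\]
Theorem \ref{A:hopf} applies and gives periodic solutions for both nonlinearities. It remains to compute the cubic coefficient for $f=f_B$.

Let $\varphi=e^{\zeta x}\psi_a$ and $\varphi^*=e^{-\bar\zeta x}\chi_a$. Then $A^*\varphi^*=\bar z_1\varphi^*$, $(\varphi,\varphi^*)=1$ and $(\bar\varphi,\varphi^*)=0$. The coordinate of $(u,u_t)$ along the eigenvector $(\varphi,\lambda\varphi)$ is
\[
\alpha=\frac{(u_t+(\lambda+k_c)u,\varphi^*)}{2\lambda+k_c},\qquad\text{and}\qquad\alpha'=\lambda\alpha-\frac{(g(u),\varphi^*)}{2\lambda+k_c}.
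\]
Since $g$ is cubic, $u=\alpha\varphi+\bar\alpha\bar\varphi+O(|\alpha|^3)$ on the center manifold. With $J=\int_\Omega\nabla\varphi\cdot\nabla\varphi$, the coefficient of $|\alpha|^2\alpha$ in the reduced equation is
\[
\ell_1=-\frac{2\|\nabla\varphi\|^2(-\Delta\varphi,\varphi^*)+J\,(-\Delta\bar\varphi,\varphi^*)}{k_c-2i\omega_c}.
\]
Integration by parts and Lemma \ref{conv} give
\begin{align*}
(-\Delta\varphi,\varphi^*)&=\int_\Omega(\nabla\psi_a+\zeta\psi_a\eone)\cdot(\nabla\bar\chi_a-\zeta\bar\chi_a\eone)=4a^2e^{-i\pi/3}+O(a),\\
(-\Delta\bar\varphi,\varphi^*)&=-4a^2\int_\Omega e^{-2\sqrt3\,iax}\,\bar\psi_a\bar\chi_a+O(a)=o(a^2).
\end{align*}
The last step uses $\bar\psi_a\bar\chi_a\to\psi_1^2$ in $L^1$ and the Riemann--Lebesgue lemma. As $|J|\le\|\nabla\varphi\|^2$, we conclude that
\[
\frac{\ell_1}{\|\nabla\varphi\|^2}\longrightarrow-\frac{8e^{-i\pi/3}}{6\sqrt2-4\sqrt6\,i}\qquad\text{as }U\to\infty .
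\]
The real part of this limit is $-3\sqrt2/7$. Hence $\re\ell_1<0$ for large $U$, and Theorem \ref{A:hopf} gives the stable limit cycles. \qed

\section{Open Questions}
Theorem \ref{th:flutter} shows that typical solutions keep moving, but it does not describe their motion. The periodic solutions of Theorem \ref{th:lco} lie near the flutter boundary, and we do not know whether one exists for every $k<k_c$. We also do not know whether typical solutions reach the amplitudes in Theorem \ref{th:flutter}(iii), or whether $U^{2/3}$ is the true order of the dimension of $\mathcal A$.

For $f=f_V$, the Hopf coefficient involves the Airy stress of a mode concentrated at the trailing edge, and we have not determined its sign. For the potential flow, Theorem \ref{th:flow} is a linear statement; the analog of Theorem \ref{th:flutter}(ii) is not proved here.

\section{Appendix: Standard Results}
\begin{theorem}[{\cite[Sections IV.2 and V.3]{EN}}]\label{A:ess}
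The essential growth bound $\omega_{\rm ess}$ of a $C_0$ semigroup is unchanged by a compact perturbation of the generator. If $\gamma>\omega_{\rm ess}$, the spectrum of the generator in $\{\re\lambda\ge\gamma\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. On the complementary spectral subspace, the semigroup is $O(e^{\gamma't})$ for some $\gamma'<\gamma$.
\end{theorem}

\begin{theorem}[{\cite[Chapter 9]{simon}, \cite{GoSi}}]\label{A:det}
Let $K(\mu)$ be a holomorphic family of Hilbert--Schmidt operators. Then $D=\det_2(I+K)$ is holomorphic, and $\log|D|\le\frac12\|K\|_{\rm HS}^2$. It vanishes exactly where $I+K$ is not invertible. Where $\|K\|<1$, we have $\log D=\sum_{n\ge2}(-1)^{n-1}n^{-1}\Tr K^n$. Suppose that $I+K(\mu)=(A-z(\mu))T$, where $A$ has compact resolvent, $T$ is an isomorphism onto $\mathscr D(A)$, and $z'\ne0$. Then the order of a zero $\mu$ of $D$ is the algebraic multiplicity of the eigenvalue $z(\mu)$.
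\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1.9]{hormander}}]\label{A:sub}
Let $V_n$ be subharmonic on a connected open set and locally uniformly bounded above. Either $V_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function.
\end{theorem}

\begin{theorem}[Center manifold and Hopf bifurcation \cite{carr,MM}]\label{A:hopf}
Consider $\y'=\bA\y+(k-k_c)\mathbb B\y+N(\y)$ on a Hilbert space. Assume that $\bA$ generates a $C_0$ group, $\mathbb B$ is bounded, and $N$ is smooth and homogeneous of degree three. Suppose that a pair of simple eigenvalues crosses the imaginary axis at $\pm i\omega_c\ne0$, with $\frac d{dk}\re\lambda<0$. Suppose also that $e^{t\bA}$ decays exponentially on the spectral complement of this pair.

Then there is a locally attracting two dimensional center manifold, and nonconstant periodic solutions bifurcate from $0$ at $k_c$, with periods tending to $2\pi/\omega_c$. If the coefficient of $|\alpha|^2\alpha$ in the reduced equation has negative real part, they exist for all $k<k_c$ near $k_c$. They then have amplitude of order $\sqrt{k_c-k}$ and are orbitally exponentially stable.
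\end{theorem}

\end{document}
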